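\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\mathcal{H}^{N-1}}
\newcommand{\LLN}{\mathcal{L}^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Llsc}{\Lambda_{\rm lsc}}
\newcommand{\Lusc}{\Lambda_{\rm usc}}
\newcommand{\pair}[2][\lambda]{(\A,D#2)_{#1}}
\newcommand{\res}{\mathop{\hbox{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}\nolimits}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\begin{document}

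\title[Semicontinuity of pairings: a short proof]
{A short proof of the semicontinuity theorem for pairings between
divergence-measure fields and BV functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Divergence-measure fields, functions of bounded variation,
reduced boundary, semicontinuity}
\subjclass[2020]{26B30, 49Q15, 49J45}

\begin{abstract}
Crasta, De Cicco and Malusa determined the pointwise representatives of a
$BV$ function for which its pairing with a bounded divergence-measure field is
semicontinuous under strict convergence. We give a short proof of their theorem.
Sufficiency is obtained by localizing a positive measure on the reduced boundary
of a level set, and necessity by translating a subgraph. No pointwise convergence
theorem for strictly convergent sequences, one-sided approximation theorem, or
theory of normal traces is needed. The argument also removes the domination
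hypothesis from the theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Since the work of Anzellotti \cite{Anz} and of Chen and Frid \cite{CF}, the
product of a bounded divergence-measure field $\A$ with the gradient of a
function $u\in BV(\Omega)$ has been defined through the Leibniz rule. Because
$\Div\A$ may charge the jump set of $u$, one has to select there a value between
the approximate limits $u^-$ and $u^+$. The classical choice is their mean, while
Scheven and Schmidt \cite{SS} worked with $u^+$. Crasta, De Cicco and Malusa
\cite{CDM} allowed any Borel function $\lambda\colon\Omega\to[0,1]$, setting
\[
\pair{u}:=\Div(u\A)-u^\lambda\Div\A,
\qquad u^\lambda:=(1-\lambda)u^-+\lambda u^+ .
\]
Their main result \cite[Theorem~7.6]{CDM} concerns the functionals
\[
F_\varphi(u):=\langle\pair{u},\varphi\rangle,
\qquad \varphi\in C_c^\infty(\Omega),\quad \varphi\ge0 .
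\]
These are lower semicontinuous along dominated, strictly convergent sequences
exactly when, on the rectifiable part of the jump set of $\Div\A$, one takes
$\lambda=1$ where $\Div\A$ is positive and $\lambda=0$ where it is negative.
The opposite choice characterizes upper semicontinuity.

In \cite{CDM}, sufficiency is deduced from a theorem of Lahti \cite{La} on the
$\hh$-a.e.\ behavior of strictly convergent sequences, whose proof is a covering
argument of boxing type. Necessity uses that theorem again, together with the
one-sided approximation theorem of \cite{CDLP} and the normal traces of
\cite{ACM}. The recent extension to nonlinear pairings \cite{CDM2} makes a
control on the pointwise values part of the notion of convergence, and takes its
recovery sequences from the approximation theorem of Comi and Leonardi \cite{CL}.

The purpose of this note is to prove the full theorem without any of these tools.
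We use only textbook facts, listed in Section~\ref{s:prelim}, and the property
$|\Div\A|\ll\hh$, which is already needed to define the pairing.

\medskip
The idea is to add a multiple of the total variation. For $C=3\|\A\|_\infty$ and
$E$ of finite perimeter, the measure
\[
m_E:=\pair{\chi_E}+C|D\chi_E|
\]
is nonnegative and concentrated on the reduced boundary $\partial^*E$. If
$E_n\to E$, in order to bound $m_{E_n}$ from below we may therefore discard
everything outside a small neighborhood of a compact subset of $\partial^*E$. On
$\partial^*E$ the choice of $\lambda$ gives the error term the right sign,
whatever the pointwise values of $\chi_{E_n}$ are. Integrating over level sets,
we find that $F_\varphi(u)+C\int\varphi\,d|Du|$ is lower semicontinuous in $L^1$.
The added term is continuous under strict convergence, so sufficiency follows,
with no domination required. For necessity we translate a subgraph up and down.
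Translations preserve the total variation, so strict convergence is automatic.

The fact that the total variation can compensate, in the $L^1$ topology, for a
measure term with these representatives is not new. It was established for
perimeter functionals by Schmidt \cite{Sch}, for the nonparametric area by
Leonardi and Comi \cite{LC}, and for anisotropic total variations with signed
data by Ficola and Schmidt \cite{FS}. Statement (ii) of Theorem~\ref{t:main}
is a local relative of their results, none of which is used here. Treating sets
before functions is also the strategy of \cite{La,FS}, and the fact that monotone
sequences of sets dictate the representatives is pointed out in \cite{Sch}. Our
contribution is the localization argument of Proposition~\ref{p:sets} and the
short route to the theorem that it opens.

\medskip
Section~\ref{s:prelim} fixes the notation. Sections~\ref{s:pair}
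and~\ref{s:coarea} give direct proofs of the two known properties of the pairing
that we need, a bound by the perimeter and the coarea formula. The theorem is
stated and proved in Section~\ref{s:sc}.

\section{Notation and preliminary results}\label{s:prelim}

Throughout, $\Omega\subset\R^N$ is a nonempty open set, $N\ge1$, and $E^d$ is the
set of points where a measurable set $E$ has Lebesgue density $d$. A set is
\emph{rectifiable} if it is Borel and is covered, up to an $\hh$-null set, by
countably many $C^1$ graphs. By a cut-off, each of these can be taken to be the
graph of a $C^1$ function defined on a whole hyperplane.

\subsection{Measures}
For a positive Radon measure $\sigma$ on $\Omega$, let
\[
\theta^*(\sigma,x):=\limsup_{r\to0}\frac{\sigma(B_r(x))}{\omega_{N-1}r^{N-1}}.
\]
If $B\subset\Omega$ is a Borel set and $t>0$, then by \cite[Theorem~2.56]{AFP}
\begin{align}
\theta^*(\sigma,\cdot)\ge t\ \text{ on }B
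&\quad\Longrightarrow\quad \sigma(B)\ge t\,\hh(B),\label{f:d1}\\
\theta^*(\sigma,\cdot)\le t\ \text{ on }B
&\quad\Longrightarrow\quad \sigma(B)\le 2^{N-1}t\,\hh(B).\label{f:d2}
\end{align}

\subsection{Functions of bounded variation}
The approximate limits of a measurable function $u$ are
\[
u^+(x):=\inf\{t: x\in\{u>t\}^0\},\qquad
u^-(x):=\sup\{t: x\in\{u>t\}^1\}.
\]
In particular $\chi_E^-=\chi_{E^1}$ and $\chi_E^+=1-\chi_{E^0}$. A sequence
$(u_n)\subset BV(\Omega)$ converges \emph{strictly} to $u\in BV(\Omega)$ if
$u_n\to u$ in $L^1(\Omega)$ and $|Du_n|(\Omega)\to|Du|(\Omega)$. Sets of finite
perimeter are subsets of $\Omega$, possibly of infinite volume, with
$|D\chi_E|(\Omega)<\infty$. Their reduced boundaries are taken in $\Omega$.
We use three standard facts.

\begin{itemize}
\item[(B1)] If $E$ has finite perimeter, then $\partial^*E$ is rectifiable,
$|D\chi_E|=\hh\res\partial^*E$, $\partial^*E\subset E^{1/2}$, and
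$\hh(\Omega\setminus(E^0\cup E^1\cup\partial^*E))=0$
\cite[Theorems~3.59 and~3.61]{AFP}.

\item[(B2)] If $u\in BV(\Omega)$, then $\{u>t\}$ has finite perimeter for a.e.\
$t$, and $|Du|=\int_\R|D\chi_{\{u>t\}}|\,dt$ as measures
\cite[Theorem~3.40]{AFP}.

\item[(B3)] For bounded continuous $\psi\ge0$, the map
$u\mapsto\int_\Omega\psi\,d|Du|$ is lower semicontinuous in
$L^1_{\rm loc}(\Omega)$. If $u_n\to u$ strictly, then
$\int_\Omega\varphi\,d|Du_n|\to\int_\Omega\varphi\,d|Du|$ for
$\varphi\in C_c(\Omega)$, as one sees by taking
$\psi=\|\varphi\|_\infty\pm\varphi$.
\end{itemize}

\subsection{Divergence-measure fields}
We fix $\A\in\mathcal{DM}^\infty(\Omega)$. This means that
$\A\in L^\infty(\Omega,\R^N)$ and that
\[
\mu:=\Div\A
\]
is a finite Radon measure. Then $|\mu|\ll\hh$ \cite[Proposition~3.1]{CF}.
Let $\Omega^\pm_{\A}$ be the set of points $x\in\supp\mu$ where
$\mu(B_r(x))/|\mu|(B_r(x))\to\pm1$ as $r\to0$. By differentiation of measures,
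$\mu=|\mu|\res\Omega^+_{\A}-|\mu|\res\Omega^-_{\A}$.

The jump set $\Theta_{\A}:=\{\theta^*(|\mu|,\cdot)>0\}$ is $\sigma$-finite for
$\hh$ by \eqref{f:d1}. Hence it contains a rectifiable set $\Theta^r_{\A}$ such
that $\Theta_{\A}\setminus\Theta^r_{\A}$ meets every rectifiable set in an
$\hh$-null set. Following \cite{CDM}, $\Llsc$ is the class of Borel functions
$\lambda\colon\Omega\to[0,1]$ with
\[
\lambda=1\quad\hh\text{-a.e.\ in }\Theta^r_{\A}\cap\Omega^+_{\A},\qquad
\lambda=0\quad\hh\text{-a.e.\ in }\Theta^r_{\A}\cap\Omega^-_{\A}.
\]
The class $\Lusc$ is defined by exchanging the values $0$ and $1$.

\begin{lemma}\label{l:rect}
A Borel function $\lambda\colon\Omega\to[0,1]$ belongs to $\Llsc$ if and only
if, for every rectifiable set $\Sigma\subset\Omega$,
\begin{equation}\label{f:sign}
\lambda=1\quad|\mu|\text{-a.e.\ in }\Sigma\cap\Omega^+_{\A},\qquad
\lambda=0\quad|\mu|\text{-a.e.\ in }\Sigma\cap\Omega^-_{\A}.
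\end{equation}
\end{lemma}

\begin{proof}
By \eqref{f:d1} and $|\mu|\ll\hh$, the measures $|\mu|$ and $\hh$ have the same
null sets inside $\Theta_{\A}$. So $\lambda\in\Llsc$ is equivalent to
\eqref{f:sign} for $\Sigma=\Theta^r_{\A}$. It remains to note that
$|\mu|(\Sigma\setminus\Theta^r_{\A})=0$ for every rectifiable $\Sigma$. Indeed,
$\Sigma\cap(\Theta_{\A}\setminus\Theta^r_{\A})$ is $\hh$-null, while
$\Sigma\setminus\Theta_{\A}$ is $\sigma$-finite for $\hh$ and therefore
$|\mu|$-null by \eqref{f:d2} with $t\to0$.
\end{proof}

\section{The pairing and its bound on sets of finite perimeter}\label{s:pair}

\begin{definition}\label{d:pair}
Let $\lambda\colon\Omega\to[0,1]$ be Borel, and let $u\in L^1_{\rm loc}(\Omega)$
with $u^\pm\in L^1(\Omega,|\mu|)$. Put
$u^\lambda:=(1-\lambda)u^-+\lambda u^+$. The distribution $\pair{u}$ is given by
\[
F_\varphi(u)=\langle\pair{u},\varphi\rangle
:=-\int_\Omega\varphi\,u^\lambda\,d\mu-\int_\Omega u\,\A\cdot\nabla\varphi\,dx,
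\qquad\varphi\in C_c^\infty(\Omega).
\]
We write $X:=\{u\in BV(\Omega): u^\pm\in L^1(\Omega,|\mu|)\}$.
\end{definition}

For $u\in BV(\Omega)$, this $u^\lambda$ agrees $\hh$-a.e.\ with the representative
used in \cite{CDM}. From now on
\[
C:=3\|\A\|_\infty .
\]
The next estimate is known with a better constant; see \cite{SS} and
\cite[Proposition~4.4]{CDM}. We obtain it by mollification, as in \cite{CF}. The
polynomials in the proof are a variant of the familiar use of $\chi_E^2=\chi_E$
in proofs of the Gauss--Green formula (see, e.g., \cite{CP}).

\begin{lemma}\label{l:bound}
If $E$ has finite perimeter, then for every Borel $\lambda\colon\Omega\to[0,1]$
the distribution $\pair{\chi_E}$ is a measure, and
$|\pair{\chi_E}|\le C|D\chi_E|$.
\end{lemma}

\begin{proof}
Let $v_\eps:=\rho_\eps*\chi_E$, where $\rho_\eps$ is the standard radially
decreasing mollifier, so that $v_\eps\to d$ on $E^d$. The polynomials
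\[
h_0(s):=2s^2-s,\qquad h_1(s):=3s-2s^2
\]
satisfy $h_i(0)=0$, $h_i(1/2)=i$, $h_i(1)=1$, and $|h_i'|\le3$ on $[0,1]$. By
(B1), $h_0(v_\eps)\to\chi_E^-$ and $h_1(v_\eps)\to\chi_E^+$ boundedly and
$\hh$-a.e., hence both $|\mu|$-a.e.\ and $\LLN$-a.e. For
$\psi\in C_c^\infty(\Omega)$ and small $\eps$, testing $\Div\A=\mu$ with
$\psi\,h_i(v_\eps)$ gives
\[
\begin{split}
\left|\int_\Omega\psi\,h_i(v_\eps)\,d\mu
+\int_\Omega h_i(v_\eps)\,\A\cdot\nabla\psi\,dx\right|
&=\left|\int_\Omega\psi\,h_i'(v_\eps)\,\A\cdot\nabla v_\eps\,dx\right|\\
&\le C\int_\Omega\rho_\eps*|\psi|\;d|D\chi_E| .
\end{split}
\]
Letting $\eps\to0$, we see that $\nu_i:=\pair[i]{\chi_E}$, $i=0,1$, are measures
with $|\nu_i|\le C|D\chi_E|$. By definition
$\nu_0-\nu_1=(\chi_E^+-\chi_E^-)\mu$. Therefore
\[
\pair{\chi_E}=\nu_0-\lambda(\chi_E^+-\chi_E^-)\mu=(1-\lambda)\nu_0+\lambda\nu_1,
\]
and the bound follows.
\end{proof}

\section{Coarea formula and summability}\label{s:coarea}

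The coarea formula for the pairing \cite[Theorem~5.1]{CDM} is an application of
Fubini's theorem.

\begin{lemma}\label{l:coarea}
If $u\in X$ and $\varphi\in C_c^\infty(\Omega)$, then
$F_\varphi(u)=\int_\R F_\varphi(\chi_{\{u>t\}})\,dt$.
\end{lemma}

\begin{proof}
By the definition of $u^\pm$, we have
$\chi_{\{u>t\}}^\pm(x)=\chi_{\{u^\pm>t\}}(x)$ unless $u^\pm(x)=t$. The sets
$\{u^\pm=t\}$ are $|\mu|$-null for all but countably many $t$. Put
$k(s,t):=\chi_{(-\infty,s)}(t)-\chi_{(-\infty,0)}(t)$. Since $F_\varphi(1)=0$,
for a.e.\ $t$ we get
\[
F_\varphi(\chi_{\{u>t\}})
=-\int_\Omega\varphi\,\big[(1-\lambda)k(u^-,t)+\lambda k(u^+,t)\big]\,d\mu
-\int_\Omega k(u,t)\,\A\cdot\nabla\varphi\,dx .
\]
Now integrate in $t$, using $\int_\R k(s,t)\,dt=s$. Fubini's theorem applies
because $\int_\R|k(s,t)|\,dt=|s|$ and $u\in X$.
\end{proof}

\begin{remark}
For $u\in BV(\Omega)$, the proof of Lemma~\ref{l:bound} gives
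$(\chi_E^+-\chi_E^-)|\mu|\le2C|D\chi_E|$ for $E=\{u>t\}$ and a.e.\ $t$.
Integrating in $t$, we get $u^+-u^-\in L^1(\Omega,|\mu|)$. So $X$ is the domain
of the pairing in \cite{CDM}, which is defined there by the summability of
$(u^++u^-)/2$.
\end{remark}

The theorem of \cite{CDM} deals with functions $u_n,u\in BV(\Omega)$ such that
\begin{itemize}
\item[(a)] $u_n\to u$ strictly;
\item[(b)] $|u_n^\pm|\le g$ $|\mu|$-a.e.\ for all $n$, for some
$g\in L^1(\Omega,|\mu|)$.
\end{itemize}
The only role of the next lemma is to check that $F_\varphi(u)$ is then defined.

\begin{lemma}\label{l:X}
If {\rm(a)} and {\rm(b)} hold, then $u\in X$.
\end{lemma}

\begin{proof}
Let $T(s):=\max\{-j,\min\{s,j\}\}$ with $j>0$, and let
$\psi\in C_c^\infty(\Omega)$ with $|\psi|\le1$. For $w\in BV(\Omega)$ we have
$T(w)^\pm=T(w^\pm)$, and Lemmas~\ref{l:bound} and~\ref{l:coarea} with (B2) give
$|F_\psi(T(w))|\le C|Dw|(\Omega)$. Taking $\lambda\equiv1$ or $\lambda\equiv0$
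and comparing $F_\psi(T(u))$ with $F_\psi(T(u_n))$, we obtain
\[
\int_\Omega\psi\,T(u^\pm)\,d\mu
\le\int_\Omega g\,d|\mu|+C|Du_n|(\Omega)+C|Du|(\Omega)
+\int_\Omega|u_n-u|\,|\A\cdot\nabla\psi|\,dx .
\]
Let $n\to\infty$, take the supremum over $\psi$, and let $j\to\infty$. This gives
$\int_\Omega|u^\pm|\,d|\mu|\le\int_\Omega g\,d|\mu|+2C|Du|(\Omega)$.
\end{proof}

\section{Semicontinuity results}\label{s:sc}

For $u\in X$, or $u=\chi_E$ with $E$ of finite perimeter, set
\[
G_\varphi(u):=F_\varphi(u)+C\int_\Omega\varphi\,d|Du| .
\]
Thus $G_\varphi(\chi_E)=\int_\Omega\varphi\,dm_E$, where
$m_E:=\pair{\chi_E}+C|D\chi_E|$. By Lemma~\ref{l:bound} and (B1), $m_E$ is a
finite \emph{nonnegative} measure \emph{concentrated on} $\partial^*E$. These two
properties drive the main step.

\begin{proposition}\label{p:sets}
Let $\lambda\in\Llsc$, and let $E_n,E$ have finite perimeter, with
$\chi_{E_n}\to\chi_E$ in $L^1_{\rm loc}(\Omega)$. Then
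$G_\varphi(\chi_E)\le\liminf_nG_\varphi(\chi_{E_n})$ for every nonnegative
$\varphi\in C_c^\infty(\Omega)$.
\end{proposition}

\begin{proof}
On $\partial^*E$ we have $\chi_E^\lambda=\lambda$. By Lemma~\ref{l:rect}, up to a
$|\mu|$-null set, this value is $1$ on $\partial^*E\cap\Omega^+_{\A}$ and $0$ on
$\partial^*E\cap\Omega^-_{\A}$. Since $\chi_E^\lambda$ and $\chi_{E_n}^\lambda$
take values in $[0,1]$, it follows that
\begin{equation}\label{f:key}
(\chi_E^\lambda-\chi_{E_n}^\lambda)\,\mu\ \ge\ -|\mu|\res(\Omega\setminus\partial^*E)
\qquad\text{for every }n.
\end{equation}
Let $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$, and put $\psi:=\eta\varphi$.
Since $m_{E_n}\ge0$,
\[
\begin{split}
G_\varphi(\chi_{E_n})\ge G_\psi(\chi_{E_n})
={}&G_\psi(\chi_E)+\int_\Omega\psi\,(\chi_E^\lambda-\chi_{E_n}^\lambda)\,d\mu
+\int_\Omega(\chi_E-\chi_{E_n})\,\A\cdot\nabla\psi\,dx\\
&+C\left(\int_\Omega\psi\,d|D\chi_{E_n}|-\int_\Omega\psi\,d|D\chi_E|\right).
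\end{split}
\]
The integral in $dx$ tends to zero, and the last term has nonnegative lower limit
by (B3). Hence, by \eqref{f:key},
\[
\liminf_nG_\varphi(\chi_{E_n})
\ge\int_\Omega\eta\varphi\,dm_E-\int_{\Omega\setminus\partial^*E}\eta\varphi\,d|\mu| .
\]
As $m_E+|\mu|$ is a finite Radon measure, we may let $\eta\to\chi_{\partial^*E}$
in $L^1(\Omega,m_E+|\mu|)$. The right-hand side then tends to
$\int_{\partial^*E}\varphi\,dm_E=G_\varphi(\chi_E)$.
\end{proof}

The equivalence of (i) and (iv) below, together with its upper counterpart, is
\cite[Theorem~7.6]{CDM}.

\begin{theorem}\label{t:main}
Let $\A\in\mathcal{DM}^\infty(\Omega)$ and let $\lambda\colon\Omega\to[0,1]$ be
Borel. The following are equivalent, where $\varphi$ ranges over all nonnegative
functions in $C_c^\infty(\Omega)$.
\begin{itemize}
\item[(i)] $\lambda\in\Llsc$.
\item[(ii)] $G_\varphi(u)\le\liminf_nG_\varphi(u_n)$ whenever $u_n,u\in X$ and
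$u_n\to u$ in $L^1_{\rm loc}(\Omega)$.
\item[(iii)] $F_\varphi(u)\le\liminf_nF_\varphi(u_n)$ whenever $u_n,u\in X$ and
$u_n\to u$ strictly.
\item[(iv)] $F_\varphi(u)\le\liminf_nF_\varphi(u_n)$ whenever
$u_n,u\in BV(\Omega)$ satisfy {\rm(a)} and {\rm(b)}.
\end{itemize}
Likewise, $\lambda\in\Lusc$ if and only if
$F_\varphi(u)\ge\limsup_nF_\varphi(u_n)$ for all the sequences in {\rm(iii)},
and if and only if this holds for all the sequences in {\rm(iv)}.
\end{theorem}

\begin{proof}
Replacing $\A$ by $-\A$ changes the sign of $F_\varphi$ and exchanges $\Llsc$
with $\Lusc$. So the last assertion follows from the equivalence of (i)--(iv).

\smallskip
(i)$\Rightarrow$(ii). Pass to a subsequence which realizes the lower limit and
converges a.e. For a.e.\ $t$, all the sets $\{u_n>t\}$ and $\{u>t\}$ have finite
perimeter and $\LLN(\{u=t\})=0$, so that $\chi_{\{u_n>t\}}\to\chi_{\{u>t\}}$ in
$L^1_{\rm loc}(\Omega)$. Since $G_\varphi\ge0$ on sets, Lemma~\ref{l:coarea},
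(B2), Proposition~\ref{p:sets} and Fatou's lemma give
\[
G_\varphi(u)=\int_\R G_\varphi(\chi_{\{u>t\}})\,dt
\le\liminf_n\int_\R G_\varphi(\chi_{\{u_n>t\}})\,dt
=\liminf_nG_\varphi(u_n).
\]

(ii)$\Rightarrow$(iii). By (B3), $G_\varphi-F_\varphi$ is continuous under strict
convergence.

\smallskip
(iii)$\Rightarrow$(iv). We have $u_n\in X$ by (b), and $u\in X$ by
Lemma~\ref{l:X}.

\smallskip
(iv)$\Rightarrow$(i). In any orthonormal coordinates $x=(x',x_N)$, let
\[
\Gamma:=\{x_N=f(x')\},\qquad E:=\{x_N<f(x')\},\qquad f\in C^1(\R^{N-1}).
\]
Given $\varphi\ge0$, choose $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$
and $\zeta=1$ near $\supp\varphi$. Set
\[
u:=\zeta\chi_E,\qquad u_s(x):=u(x-se_N).
\]
For small $|s|$, the function $u_s$ has compact support in $\Omega$, and so
$|Du_s|(\Omega)=|Du|(\Omega)$. Thus (a) and (b) hold, with $g\equiv1$, along any
sequence $s\to0$.

Fix $x\in\supp\varphi$. Then $u^\lambda(x)=\chi_E(x)+\lambda(x)\chi_\Gamma(x)$.
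For all sufficiently small $s\ne0$, the function $u_s$ is constant near $x$. Its
value there is $\chi_E(x)+\chi_\Gamma(x)$ if $s>0$, and $\chi_E(x)$ if $s<0$. By
(iv) and dominated convergence,
\begin{align*}
0&\le\lim_{s\to0^+}F_\varphi(u_s)-F_\varphi(u)
=-\int_{\Gamma\cap\Omega}\varphi\,(1-\lambda)\,d\mu,\\
0&\le\lim_{s\to0^-}F_\varphi(u_s)-F_\varphi(u)
=\int_{\Gamma\cap\Omega}\varphi\,\lambda\,d\mu .
\end{align*}
As $\varphi\ge0$ is arbitrary, $(1-\lambda)\mu\le0\le\lambda\mu$ as measures on
$\Gamma\cap\Omega$. This is \eqref{f:sign} for $\Sigma=\Gamma\cap\Omega$.
Countably many such graphs cover any rectifiable set up to an $\hh$-null, hence
$|\mu|$-null, set. Lemma~\ref{l:rect} now gives $\lambda\in\Llsc$.
\end{proof}

\begin{remark}
The value of $C$ enters only through Lemma~\ref{l:bound}. If one quotes the sharp
bound of \cite[Proposition~4.4]{CDM} instead, the same proof gives (ii) with
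$C=\|\A\|_\infty$.
\end{remark}

\begin{example}
No smaller constant works in general, as a variant of \cite[Example~7.10]{CDM}
shows. Let $\Omega=(-1,1)$, $\A(x)=\operatorname{sign}x$ and
$u_n(x)=\max\{1-n|x|,0\}$. Then $\mu=2\delta_0$ and $u_n\to0$ in $L^1(\Omega)$.
For every $\lambda$ and every constant $c$,
\[
F_\varphi(u_n)+c\int_\Omega\varphi\,d|Du_n|\longrightarrow2(c-1)\varphi(0).
\]
Lower semicontinuity at $u=0$ therefore forces $c\ge1=\|\A\|_\infty$.
\end{example}

\end{document}
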